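# A short proof of Sukhov's reflection principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sukhov proved that a holomorphic map on a wedge, of class C² up to a C² generic edge, extends across the edge if its graph is Levi transverse to a real analytic generic manifold. The edge is then real analytic. We give a short proof that uses only the implicit function theorem and elementary complex analysis. We cut the edge down to a totally real slice on which Levi transversality becomes exactly the injectivity needed for the implicit function theorem. As by-products we obtain Sukhov's second theorem in a few lines, and the C¹ version of the main theorem, which he predicted.

## 1. Statement and background

All statements concern germs at the origin.

Let $r=(r_1,\dots,r_d)$, $d\ge1$, be real $C^k$ functions on $\mathbb C^p$ with $r(0)=0$ and $\partial r_1\wedge\dots\wedge\partial r_d\ne0$. Put
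$$E=\{r=0\},\qquad W=\{r_1<0,\dots,r_d<0\}.$$
Let $f:W\to\mathbb C^n$ be holomorphic and of class $C^k$ on $W\cup E$, with $f(0)=0$. Write $F(x)=(x,f(x))\in\mathbb C^N$, where $N=p+n$. Suppose that $F(E)$ lies in a generic real analytic manifold
$$M=\{z:\rho_1(z,\bar z)=\dots=\rho_m(z,\bar z)=0\}.$$
Here the $\rho_j(z,\zeta)$ are holomorphic, and real for $\zeta=\bar z$. We write $\rho_j\circ F$ for $\rho_j(F,\bar F)$.

Let $T^c$ denote the complex tangent space. Put $q=m-d$ and
$$V=dF_0(T^c_0E)\subset T^c_0M.$$
Fix a Hermitian product on $\mathbb C^N$. The Levi forms $H_j$, and the Levi operators $L^j$ on $T_0^cM$, are defined by
$$H_j(w,v)=\sum_{\mu,\nu}\frac{\partial^2\rho_j}{\partial z_\mu\partial\zeta_\nu}(0)\,w_\mu\bar v_\nu,\qquad \langle L^jw,v\rangle=H_j(w,v)\quad(w,v\in T^c_0M).$$
The graph of $f$ is *Levi transverse* to $M$ [S, Definition 1] if $q>0$ and, for some choice of the $\rho_j$:

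- **(L1)** the differentials $d(\rho_j\circ F)_0$ vanish for $j\le q$ and are linearly independent for $q<j\le m$;
- **(L2)** $V+L^1V+\dots+L^qV=T^c_0M$.

**Theorem A** ([S, Theorem 1]). *Let $k=2$. If the graph of $f$ is Levi transverse to $M$, then $f$ extends holomorphically to a neighbourhood of $0$, and $E$ is real analytic near $0$.*

### Previous work

Theorem A generalizes the reflection principles of Lewy [Le], Pinchuk [Pi] and Webster [W1, W2]. In it $M$ need not be a product, and the analyticity of $E$ is a conclusion. Later reflection principles on wedges, such as [La] and [PSS, Proposition 2.10], assume that the edge is analytic.

The only proof of Theorem A that I know is the original one [S, §§2–4], which takes eight lemmas. Sukhov expressed confidence that the theorem holds for $k=1$. He recorded this in special cases: for $d=1$, for $M=E\times E'$, and for totally real $M$.

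### What is new

Sukhov's equations determine $\bar F$ only up to $p-d$ free parameters, and much of his proof serves to separate those parameters from the other variables. We instead add the $p-d$ equations
$$\operatorname{Re}\langle F,w_\nu\rangle=0,$$
where the $w_\nu$ form a basis of $V$. The kernel of the linearized system is then the orthogonal complement of the left side of (L2), so it is zero. The resulting simplifications are as follows.

| Step in [S] | Here |
|---|---|
| Normal coordinates and a new graph representation (Lemmas 2.1, 2.2) | Not needed |
| Vanishing of the Levi forms on $V$ (Lemma 2.3) | Not needed |
| Choice of a Levi minor and a block Jacobian computation (Lemmas 2.4, 3.2) | Take orthogonal complements in (L2) |
| Explicit CR vector fields and their complexification (Lemmas 3.1, 3.3) | $d+1$ vectors in a $d$-dimensional space are dependent |
| Reflection of an auxiliary manifold of dimension $2p-d$ (Lemma 4.1) | One explicit change of variable in $\mathbb C^p$ |

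Sections 2 and 3 prove Theorem A. They use two textbook facts, which are proved in the appendix. Sections 4 and 5 are not needed for Theorem A. They prove Sukhov's second theorem and the case $k=1$, for which I know of no earlier proof in general.

Several ideas are borrowed. Solving for $\bar F$ goes back to Lewy and Pinchuk, and the use of the edge-of-the-wedge theorem to Webster. Passing to a totally real submanifold is a familiar device [BT]; the point here is the choice of the slice. The lemma of Section 2 streamlines [S, Lemma 4.1] and is related to the reflection sets of Nagel and Rosay [NR]. For $d=1$, our wedge product equation appears as [S, (6.3)].

### Conventions

We regard $f$ as a $C^k$ map on a full neighbourhood of $0$, holomorphic on $W$. This loses no generality (Appendix, part 1).

By continuity, a $C^1$ map that is holomorphic on $W$ has complex linear differential at points of $E$.

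In suitable $C^1$ coordinates $W$ is convex. By the identity theorem, a holomorphic germ at $0$ therefore extends $F$ as soon as it equals $F$ on an open subset of $W$ that accumulates at $0$.

A submanifold of $\mathbb C^p$ is *maximally real* if it is totally real of dimension $p$.

## 2. A reflection lemma

**Lemma.** *Let $X\subset E$ be a maximally real $C^1$ manifold through $0$. Let $\Phi(x,\zeta)$ be a $C^1$ map from a neighbourhood of $0$ in $\mathbb C^p\times\mathbb C^N$ to some $\mathbb C^K$, holomorphic where $x\in W$. Suppose that*

*(a) $\Phi(x,\overline{F(x)})=0$ for $x\in X$;*

*(b) $\partial_\zeta\Phi(0,0)$ is injective.*

*Then $F$ extends holomorphically to a neighbourhood of $0$, and $X$ is real analytic.*

*Proof.* Compose $\Phi$ with a left inverse of $\partial_\zeta\Phi(0,0)$ and apply the implicit function theorem. This gives a $C^1$ solution $\zeta=G(x)$, holomorphic on $W$. By (a) and uniqueness,
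$$G=\bar F\quad\text{on }X.\tag{1}$$

Let $h$ consist of the first $p$ components of $G$, so that $h(x)=\bar x$ on $X$. After a complex linear change of $x$, and the conjugate change of $h$, we have $T_0X=\mathbb R^p$. Put
$$u(x)=\tfrac12\,(x+h(x)).$$
On $X$ we have $u=\operatorname{Re}x$. So the complex linear map $du_0$ is the identity on $\mathbb R^p$, hence on $\mathbb C^p$. Thus $u$ has a $C^1$ inverse $\chi$, with $d\chi_0=I$ and $\chi(\mathbb R^p)=X$.

The $C^1$ map $r\circ\chi$ vanishes on $\mathbb R^p$, so
$$r(\chi(s+iy))=dr_0(iy)+o(|y|)\qquad\text{as }s+iy\to0.\tag{2}$$
Since $dr_0$ maps onto $\mathbb R^d$ and vanishes on $\mathbb R^p$, there is $e\in\mathbb R^p$ with $dr_0(ie)=(-1,\dots,-1)$. Let $\Gamma$ be a narrow open convex cone around $e$. By (2), $\chi$ maps $\mathbb R^p+i\Gamma$ into $W$ near $0$. There it is the inverse of a holomorphic map, so it is holomorphic.

Define
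$$\gamma(t)=\begin{cases}F(\chi(t)),&\operatorname{Im}t\in\Gamma\cup\{0\},\\[2pt] \overline{G(\chi(\bar t))},&\operatorname{Im}t\in-\Gamma.\end{cases}$$
This map is holomorphic on both open wedges, and continuous by (1). By the edge-of-the-wedge theorem (Appendix, part 2), it extends holomorphically to a neighbourhood of $0$.

Let $\beta$ consist of the first $p$ components of $\gamma$. Then $\beta=\chi$ on $\mathbb R^p$ and on $\mathbb R^p+i\Gamma$, so $d\beta_0=I$. Hence $X=\beta(\mathbb R^p)$ is real analytic. The holomorphic germ $\gamma\circ\beta^{-1}$ equals $F$ on $\chi(\mathbb R^p+i\Gamma)$, so it extends $F$. ∎

## 3. Proof of Theorem A

**The slice.** Choose a basis $w_1,\dots,w_{p-d}$ of $V$, and put
$$\rho_{m+\nu}(z,\bar z)=2\operatorname{Re}\langle z,w_\nu\rangle,\qquad X=\{x\in E:\rho_{m+\nu}\circ F(x)=0,\ 1\le\nu\le p-d\}.$$
The $p$ complex linear forms $\partial r_j(0)$ and $\langle dF_0\,\cdot\,,w_\nu\rangle$ have no common null vector except $0$. Indeed, the injective map $dF_0$ sends such a vector into $V\cap V^\perp$. So $X$ is a maximally real manifold.

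**The equations.** For $j\le m$ define covectors on $\mathbb C^p$ by
$$\theta_j(x,\zeta)=\sum_\mu\frac{\partial\rho_j}{\partial z_\mu}(F(x),\zeta)\,\partial F_\mu(x).$$
Let $\Phi(x,\zeta)$ be the collection of
$$\rho_j(F(x),\zeta)\quad(j\le m+p-d)\qquad\text{and}\qquad\Theta_j=\theta_j\wedge\theta_{q+1}\wedge\dots\wedge\theta_m\quad(j\le q).$$
It is $C^1$ because $F$ is $C^2$, and it is holomorphic where $x\in W$.

**Condition (a).** The functions $\rho_j\circ F$ all vanish on $X$. For $j\le m$ they vanish on $E$. Hence, for $x\in E$, the covectors $\theta_j(x,\overline{F(x)})=\partial(\rho_j\circ F)_x$ lie in the annihilator of $T^c_xE$. This space has dimension $d$, so any $d+1$ of them have zero wedge product. Thus $\Theta_j(x,\overline{F(x)})=0$.

**Condition (b).** By (L1), $\theta_j(0)=0$ for $j\le q$. Also by (L1), the $d$ real forms $d(\rho_j\circ F)_0$ with $q<j\le m$ cut out $T_0E$. So $\theta_{q+1}(0),\dots,\theta_m(0)$ cut out $T^c_0E$, and they form a basis of its annihilator.

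Suppose that $\partial_\zeta\Phi(0,0)\,\bar v=0$. Then:

- The components $\rho_1,\dots,\rho_m$ give $v\in T^c_0M$.
- The components $\rho_{m+\nu}$ give $v\perp V$.
- Since $\theta_j(0)=0$, the component $\Theta_j$ gives
$$H_j(dF_0\,\cdot\,,v)\wedge\theta_{q+1}(0)\wedge\dots\wedge\theta_m(0)=0.$$
So $H_j(dF_0\,\cdot\,,v)$ annihilates $T^c_0E$, which means $v\perp L^jV$.

By (L2), $v=0$.

**Conclusion.** By the lemma, $F$ has a holomorphic extension $\tilde F$. The $d$ real analytic functions $\rho_j\circ\tilde F$, $q<j\le m$, vanish on $E$ and have independent differentials at $0$. Their common zero set is a real analytic manifold that contains $E$ and has the same dimension. So it equals $E$ near $0$. ∎

## 4. Sukhov's second theorem

The same lemma gives the other theorem of [S], which we state in local form.

**Theorem B** ([S, Theorem 2]). *Let $\Omega=\{r<0\}\subset\mathbb C^p$ have real analytic, strictly pseudoconvex boundary. Let $X\subset b\Omega$ be a maximally real $C^1$ manifold through $0$. Let $\rho$ be real analytic and plurisubharmonic near $0\in\mathbb C^n$, and let $X'\subset\{\rho=0\}$ be a maximally real, real analytic manifold. Suppose that $f:\Omega\to\{\rho<0\}$ is holomorphic and $C^2$ up to $b\Omega$, with $f(0)=0$ and $f(X)\subset X'$. Then $f$ extends holomorphically to a neighbourhood of $0$, and $X$ is real analytic.*

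*Proof.* Let $\psi=(\psi_1,\dots,\psi_n)$ be real analytic defining functions of $X'$. We apply the lemma with $W=\Omega$, $\zeta=(\xi,\eta)$ and
$$\Phi=\Big(r(x,\xi),\ \ \psi(f(x),\eta),\ \ \partial_xr(x,\xi)\wedge\sum_\mu\rho_{z_\mu}(f(x),\eta)\,\partial f_\mu(x)\Big).$$
The function $\rho\circ f$ is negative and plurisubharmonic on $\Omega$, and zero on $X$. So $d(\rho\circ f)=\alpha\,dr$ at points of $X$, and $\alpha>0$ by Hopf's lemma. This gives (a).

Suppose that $\partial_\zeta\Phi(0,0)$ annihilates $(\bar v,\bar w)$. The second component gives $w\in T_0^cX'=\{0\}$. The first gives $v\in T^c_0b\Omega$. The third then gives $H(\cdot,v)\wedge\partial r(0)=0$, where $H$ is the Levi form of $r$ at $0$. Hence $H(v,v)=0$, so $v=0$. This gives (b). ∎

## 5. The C¹ case

**Theorem C.** *Theorem A also holds for $k=1$.*

The map $G$ is now only continuous, so the inverse function theorem cannot be applied to $u$ as in Section 2. We use instead the classical FBI criterion [BCH, §V.2].

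> Let $g$ be a bounded measurable function with compact support in $\mathbb R^p$. Put $Q_\xi(w)=i\,\xi\cdot w-|\xi|\,w\cdot w$, with the bilinear dot product. Suppose there are $C,c>0$ such that
> $$\Big|\int e^{Q_\xi(t-s)}g(t)\,dt\Big|\le Ce^{-c|\xi|}$$
> for all $\xi\in\mathbb R^p$ and all real $s$ near $0$. Then $g$ is real analytic near $0$.

The contour deformation in Step 3 is standard; compare [BCT]. Step 2 makes it applicable.

**Step 1: solving for $\bar F$.** The construction of $X$ and $\Phi$ in Section 3, and the proofs of (a) and (b), used only first derivatives of $r$ and $F$. Moreover, $\Phi$ is a holomorphic function of $(F(x),\partial F(x),\zeta)$.

Put $\sigma=(\rho_{q+1},\dots,\rho_{m+p-d})$, which has $p$ components. The linear map $\sigma_z(0)\,dF_0$ is invertible: its first $d$ components cut out $T^c_0E$, and the remaining ones are jointly injective there. After a linear change of $x$ we have
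$$\sigma_z(0)\,dF_0=iI.$$
Since $\sigma(F,\bar F)=0$ on $X$, it follows that $T_0X=\mathbb R^p$.

The matrix $\sigma_\zeta(0)=\overline{\sigma_z(0)}$ has rank $p$. By (b), we can therefore choose $N$ scalar components of $\Phi$ that have independent $\zeta$-differentials at $0$ and include $\sigma(F(x),\zeta)$. The holomorphic implicit function theorem solves them for $\zeta$ as a holomorphic function of $(F,\partial F)$. This gives a map $G(x)$, continuous near $0$ and holomorphic on $W$, with
$$G=\bar F\ \text{ on }X,\qquad \sigma(F,G)=0\ \text{ near }0.$$

**Step 2: real coordinates and a real volume form on $X$.** Put
$$u=\frac{\sigma(F,0)-\sigma(0,G)}{2i},\qquad J=\det\big(-i\,\sigma_z(F,G)\,\partial F\big).$$
Both are continuous near $0$ and holomorphic on $W$, and $J(0)=1$.

We have $\sigma(z,\zeta)=\sigma(z,0)+\sigma(0,\zeta)+O(|z||\zeta|)$. Since $F=O(|x|)$ and $G=o(1)$, the identity $\sigma(F,G)=0$ gives $\sigma(0,G)=-\sigma(F,0)+o(|x|)$. Hence
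$$u(x)=x+o(|x|).\tag{3}$$
On $X$, the map $u=\operatorname{Im}\sigma(F,0)$ is real and $C^1$. So $u|_X$ has a $C^1$ inverse $\chi:\mathbb R^p\to X$, with $\chi(t)=t+o(|t|)$.

Differentiating $\sigma(F,\bar F)=0$ along $X$ shows that the $p$ one-forms $-i\,\sigma_z(F,G)\,dF$ are real on $TX$. So is their wedge product, which is $J\,dx$ with $dx=dx_1\wedge\dots\wedge dx_p$.

**Step 3: a claim.** *Let $b$ be continuous near $0$ and holomorphic on $W$. If $\chi^*(b\,dx)=a(t)\,dt$ with $a$ real, then $a$ is real analytic near $0$.*

Choose a basis of $\mathbb R^p$ consisting of vectors $y$ for which all components of $dr_0(iy)$ are negative. Scale it down so that every $\xi\in\mathbb R^p$ satisfies
$$|\xi\cdot y|\ge2|\xi||y|^2$$
for some basis vector $y$. Let $\kappa\in(0,1]$ be a lower bound for the numbers $|y|^2$.

Let $B$ be the closed unit ball of $\mathbb R^p$. For each basis vector $y$, consider the $C^1$ cylinder
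$$x(t,\tau)=\chi(\varepsilon t)+i\varepsilon\tau y,\qquad(t,\tau)\in B\times[0,1].$$
For small $\varepsilon$ it lies in $W$ when $\tau>0$, by the argument of (2). By (3),
$$u(x(t,\tau))/\varepsilon\to t+i\tau y\quad\text{uniformly as }\varepsilon\to0.\tag{4}$$

The integral
$$\mathcal I(s,\xi)=\int_Be^{Q_\xi(t-s)}a(\varepsilon t)\,dt$$
is the integral of the form $\varepsilon^{-p}e^{Q_\xi(u/\varepsilon-s)}\,b\,dx$ over the base $\tau=0$. This form is continuous. On $W$ it is a holomorphic $p$-form, hence closed. Apply Stokes' theorem on $B\times[\delta,1]$ and let $\delta\to0$. This expresses $\mathcal I$ as an integral over the top $\tau=1$ and the side $|t|=1$.

Suppose that $\xi\cdot y\ge2|\xi||y|^2$. On the top and the side,
$$\operatorname{Re}Q_\xi(t+i\tau y)=-\tau\,\xi\cdot y-|\xi|\big(|t|^2-\tau^2|y|^2\big)\le-|\xi|\big(|t|^2+\tau|y|^2\big)\le-\kappa|\xi|.$$
The functions $Q_\xi/|\xi|$ are uniformly Lipschitz on bounded sets. So by (4) we can fix $\varepsilon$, independently of $\xi$ and $y$, such that
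$$|\mathcal I(s,\xi)|\le Ce^{-\kappa|\xi|/2}$$
for all these $\xi$ and all $s$ in a fixed neighbourhood of $0$.

Since $a$ is real, $\mathcal I(s,-\xi)=\overline{\mathcal I(s,\xi)}$. The estimate therefore holds for all $\xi$, and the FBI criterion proves the claim.

**Step 4: conclusion.** Let $g$ be a component of $F+G$ or of $i(F-G)$. It is real on $X$, so the claim applies to $b=gJ$ and to $b=J$. The density for $b=J$ equals $1$ at $0$, and the quotient of the two densities is $g\circ\chi$. Hence every $g\circ\chi$ is real analytic, and so is $F\circ\chi$.

Let $\gamma$ be the holomorphic extension of $F\circ\chi$, and let $\beta$ consist of its first $p$ components. Then $\beta=\chi$ on $\mathbb R^p$ and $d\beta_0=I$. By (2), applied to $\beta$, some wedge $\mathbb R^p+i\Gamma$ is mapped by $\beta$ into $W$ near $0$.

On this wedge $F\circ\beta-\gamma$ is holomorphic with zero boundary values on $\mathbb R^p$, so it vanishes (Appendix, part 2). Thus $\gamma\circ\beta^{-1}$ extends $F$. The analyticity of $E$ follows as in Section 3. ∎

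## Appendix: two textbook facts

**1. Extension of $f$ as a $C^k$ map, for $k\le2$.** Suppose only that the derivatives of $f$ of order at most $k$ extend continuously to $W\cup E$. Put
$$r_j'=r_j-\frac1{d+1}\sum_lr_l.$$
Then $r_j=r_j'+\sum_lr_l'$, so the closed wedge $\{r_1'\le0,\dots,r'_d\le0\}$ lies in $W\cup E$.

Take the $r_j'$ as part of a $C^k$ coordinate system. Extend $f$ from the closed wedge across one face at a time by the Lichtenstein–Hestenes formula
$$g(s)=6g(-s)-8g(-2s)+3g(-3s)\qquad(s>0),$$
which matches derivatives up to order $2$. Now replace $r$ by $r'$. The edge and the hypotheses are unchanged. By the identity theorem, a holomorphic extension from the smaller wedge is also an extension from $W$.

**2. The edge-of-the-wedge theorem.** *Let $\Gamma\subset\mathbb R^p\setminus\{0\}$ be a nonempty open convex cone. Near $0$, let $\gamma$ be continuous on $\{\operatorname{Im}t\in\Gamma\cup\{0\}\cup-\Gamma\}$ and holomorphic on $\mathbb R^p\pm i\Gamma$. Then $\gamma$ extends holomorphically to a neighbourhood of $0$.*

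We use Rudin's averaging argument [Ru]. Fix a small $e\in\Gamma$, and put
$$P(t,\lambda)=\lambda e+(1-\lambda^2)t,\qquad|\lambda|\le1.$$
If $|\lambda|=1$, or if $t$ is real, then
$$\operatorname{Im}P(t,\lambda)=(\operatorname{Im}\lambda)\,\big(e-2\operatorname{Re}(\lambda t)\big).$$
The last factor lies in $\Gamma$ for small $t$. Hence
$$\tilde\gamma(t)=\frac1{2\pi}\int_0^{2\pi}\gamma\big(P(t,e^{i\phi})\big)\,d\phi$$
is defined and holomorphic near $0$. For real $t$, the function $\gamma(P(t,\cdot))$ is continuous on the closed unit disc, and holomorphic inside by Morera's theorem. The mean value property gives $\tilde\gamma(t)=\gamma(t)$.

Finally, a holomorphic function on $\mathbb R^p+i\Gamma$ with zero continuous boundary values on $\mathbb R^p$ vanishes near $0$. To see this, apply Schwarz reflection on the half-discs $\lambda\mapsto s+\lambda y$, with $s\in\mathbb R^p$ and $y\in\Gamma$. The same holds for $-\Gamma$, so $\tilde\gamma=\gamma$ on both wedges. ∎
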